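\documentclass[english]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zinfty}{\Z_{\pm\infty}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\setsep}{:~}

\title{Half-spaces, packings and the dynamics of Minkowski products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B10, 37B15, 20F65}
\keywords{Minkowski sum, natural extension, north-south dynamics, growth, amenability}

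\begin{document}

\begin{abstract}
Epperlein and Meyerovitch proved that for $d\ge 2$ and any finite positively generating set $A\subseteq\Z^d$ containing $0$, the natural extension of $W\mapsto W+A$ is conjugate to the north-south homeomorphism of the Cantor set. We give a short proof, based on the observation that finitely many receding vertex cones cannot cover a suitable receding half-space. The same authors showed that the map $W\mapsto WA$ on the subsets of a finitely generated group determines growth type, amenability and, for $\Z^d$, the volume of the convex hull of $A$. We deduce all of this from a single inequality, proved by a packing argument. The inequality also shows that the exponential growth rate is an invariant for all finitely generated groups.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the iteration of the Minkowski product map
\[
\varphi_A:\PP(\Gamma)\to\PP(\Gamma),\qquad \varphi_A(W):=WA=\{wa\setsep w\in W,~a\in A\}.
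\]
Here $\Gamma$ is an infinite group, and its power set $\PP(\Gamma)=\{0,1\}^\Gamma$ carries the product topology. The set $A$ is finite, contains $1_\Gamma$, and is \emph{positively generating}, so that the sets $A^n$ exhaust $\Gamma$. The phrase ``finitely generated group $(\Gamma,A)$'' will always include these assumptions.

Epperlein and Meyerovitch \cite{EM} asked what the conjugacy class of $\varphi_A$ remembers about $(\Gamma,A)$. Their answer has two sides. On the one hand, after passing to the natural invertible extension, all the pairs $(\Z^d,A)$ with $d\geq2$ give the same system: the north-south homeomorphism of the Cantor set \cite[Corollary 10.6]{EM}.\footnote{References to statements in \cite{EM} follow the arXiv version.} This is Theorem~\ref{thm:main} below. On the other hand, $\varphi_A$ itself determines:
\begin{itemize}
\item The growth type of $\Gamma$, see Corollary~\ref{cor:growth}.
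\item The exponential growth rate of $(\Gamma,A)$, see again Corollary~\ref{cor:growth}. In \cite[Corollary 4.11]{EM} the depth of dead ends is assumed to be bounded. We do not need this assumption.
\item The rank $d$ and the volume of $\conv(A)$ among the groups $\Z^d$, see Corollary~\ref{cor:volume}.
\item Whether $\Gamma$ is amenable, see Corollary~\ref{cor:amenable}.
\end{itemize}
Our purpose is to give simpler proofs of both sides. The structure theory of horoballs and sheltered hulls developed in \cite{EM} is neither used nor reproved here.

The substance of the north-south theorem is that the natural extension has no isolated points. Like \cite[Section 10]{EM}, we approximate an orbit by a finite union of moving cones, associated with vertices of $\conv(A)$, and then add one more piece far away. In \cite{EM} the approximation rests on the classification of horoballs in $\Z^d$. The added piece is another cone, and room for it is found by computing a rescaled Hausdorff limit, using lattice point estimates that come from the Shapley--Folkman lemma. We obtain the approximation from the pigeonhole principle, and we add a \emph{half-space}. One linear inequality then shows that the orbit has changed, so no classification, scaling limit or lattice point estimate is required.

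The idea of extracting invariants by counting preimages also comes from \cite{EM}. There, separate estimates treat finiteness, growth and amenability, and the volume and the exponential growth rate require bounds on sheltered hulls in terms of dead ends. We prove one lower bound on the number of preimages, and compare it with the trivial upper bound in the conjugate system. The result is that a conjugacy almost preserves the cardinality of finite sets, up to a bounded number of iterations (Theorem~\ref{thm:size}). Each item in the list follows in a few lines.

Sections~\ref{sec:counting}--\ref{sec:amenability} deal with the invariants. Sections~\ref{sec:north_south} and~\ref{sec:Zd} prove the north-south theorem and can be read on their own. Apart from elementary facts about polytopes, the proofs use only F{\o}lner's criterion and Brouwer's characterization of the Cantor set.

\section{Counting preimages}\label{sec:counting}

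In Sections~\ref{sec:counting}--\ref{sec:amenability}, $(\Gamma,A)$ and $(\Lambda,B)$ are finitely generated groups. We write $\N=\{1,2,\dots\}$.

\begin{defn}
A \emph{conjugacy} from $\varphi_A$ to $\varphi_B$ is a bijection $\Phi:\PP(\Gamma)\to\PP(\Lambda)$ such that $\Phi(WA)=\Phi(W)B$ for all $W\subseteq\Gamma$. It is \emph{topological} if it is a homeomorphism.
\end{defn}

Continuity will not be needed before Section~\ref{sec:north_south}. The first lemma says that once a set has been thickened, most of its original points can be deleted at will without affecting a later image. It refines the idea of \cite[Lemma 5.5]{EM} by means of a maximal packing, a standard device known for instance from Ruzsa's covering lemma \cite{Ruz}.

\begin{lem}\label{lem:packing}
Let $t\in\N$ and $F:=A^t$, and let $k\in\N$ satisfy $FF^{-1}\subseteq A^k$. Every $M\subseteq\Gamma$ has a subset $D$ with the following properties.
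\begin{enumerate}[(a)]
\item If $D$ is finite, then $M$ is finite and $|D|\geq(1-1/|F|)\,|M|$.
\item If $MF\setminus D\subseteq N\subseteq MF$, then $NA^k=MA^{t+k}$.
\end{enumerate}
\end{lem}
\begin{proof}
Going greedily through an enumeration of $M$, choose a maximal $S\subseteq M$ such that the sets $sF$, $s\in S$, are pairwise disjoint and contained in $M$. Put $D:=M\setminus S$. Each $sF$ contains exactly one point of $S$, and hence $|F|-1\geq1$ points of $D$. Thus $|D|\geq(|F|-1)|S|$, which gives (a).

Let $N$ be as in (b), so that $N$ contains both $S$ and $MF\setminus M$. Clearly $NA^k\subseteq MA^{t+k}$. For the converse, take $y\in MA^{t+k}$.

If $y\in M$, then by maximality $yF$ meets $SF$ or $MF\setminus M$. In both cases it meets $NF$, so $y\in NFF^{-1}\subseteq NA^k$.

If $y\notin M$, write $y=xa_1\cdots a_n$ with $x\in M$, $a_i\in A$ and $n$ minimal. Then $1\leq n\leq t+k$. For $j:=\min(n,t)$, minimality gives $xa_1\cdots a_j\in MF\setminus M\subseteq N$. Since $n-j\leq k$, again $y\in NA^k$.
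\end{proof}

\begin{thm}\label{thm:size}
Let $\Phi$ be a conjugacy from $\varphi_A$ to $\varphi_B$. Then $M\subseteq\Gamma$ is finite if and only if $\Phi(M)$ is finite. Moreover, for every $\eps\in(0,1)$ there is $r\in\N$ such that all finite $M\subseteq\Gamma$ satisfy
\begin{equation}\label{eq:size}
(1-\eps)\,|M|\leq|\Phi(M)B^r|\qquad\text{and}\qquad(1-\eps)\,|\Phi(M)|\leq|MA^r|.
\end{equation}
\end{thm}
\begin{proof}
Choose $t\in\N$ with $|A^t|\geq1/\eps$, and let $F$ and $k$ be as in Lemma~\ref{lem:packing}. Suppose that $\Phi(M)$ is finite, and let $D\subseteq M$ be given by the lemma. Every set $N$ as in (b) satisfies
\[
\Phi(N)\subseteq\Phi(N)B^k=\Phi(NA^k)=\Phi(MA^{t+k})=\Phi(M)B^{t+k}.
\]
So $E\mapsto\Phi(MF\setminus E)$ is an injection from the subsets of $D$ to the subsets of the finite set $\Phi(M)B^{t+k}$. Hence $D$ is finite and $|D|\leq|\Phi(M)B^{t+k}|$. By (a), $M$ is finite and the first inequality in \eqref{eq:size} holds for every $r\geq t+k$. The remaining claims follow by applying this argument to $\Phi^{-1}$.
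\end{proof}

\section{Growth and volume}\label{sec:growth}

Let $\Phi$ be a conjugacy from $\varphi_A$ to $\varphi_B$. By Theorem~\ref{thm:size} the set $\Phi(\{1_\Gamma\})$ is finite, so it lies in some $B^c$. Then $\Phi(A^n)=\Phi(\{1_\Gamma\})B^n\subseteq B^{n+c}$. Taking $M=A^n$ in \eqref{eq:size}, we obtain for every $\eps\in(0,1)$ an $s\in\N$ such that
\begin{equation}\label{eq:balls}
(1-\eps)\,|A^n|\leq|B^{n+s}|\qquad\text{for all }n\in\N.
\end{equation}
The same holds with $A$ and $B$ exchanged.

\begin{defn}
Functions $f,g:\N\to\N$ are \emph{strongly equivalent} if there is $C\in\N$ with $f(n)<g(Cn)$ and $g(n)<f(Cn)$ for all $n\in\N$. The \emph{exponential growth rate} of $(\Gamma,A)$ is $\lim_{n\to\infty}|A^n|^{1/n}$, which exists by submultiplicativity.
\end{defn}

\begin{cor}\label{cor:growth}
If $\varphi_A$ and $\varphi_B$ are conjugate, then $(\Gamma,A)$ and $(\Lambda,B)$ have the same exponential growth rate, and the functions $n\mapsto|A^n|$ and $n\mapsto|B^n|$ are strongly equivalent.
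\end{cor}
\begin{proof}
By \eqref{eq:balls} there is $s$ with $|A^n|\leq2|B^{n+s}|$ for all $n$. Taking $n$-th roots and using symmetry proves the first claim.

For the second claim we need to absorb the factor $2$. Fix $q$ with $B^{-1}\subseteq B^q$. Since $\Lambda$ is infinite, the sets $B^m$ increase strictly. If $g\in B^{(q+1)m+1}\setminus B^{(q+1)m}$, then $B^m$ and $gB^m$ are disjoint. Hence $2|B^m|\leq|B^{(q+2)m+1}|<|B^{(q+4)m}|$ for all $m\in\N$. With $m=(s+1)n\geq n+s$ we get $|A^n|<|B^{(q+4)(s+1)n}|$, and symmetry finishes the proof.
\end{proof}

In $\Z^d$ we use additive notation: $nA$ is the $n$-fold sum $A+\dots+A$, and $0A=\{0\}$. As $A$ contains $0$ and spans $\R^d$, its convex hull $\conv(A)$ is a $d$-dimensional polytope. The next fact is classical, see \cite{Kho}.

\begin{lem}\label{lem:volume}
For $\Gamma=\Z^d$ we have $|nA|/n^d\to\vol_d(\conv(A))$ as $n\to\infty$.
\end{lem}
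\begin{proof}
Let $P_n$ be the set of lattice points in the dilate of $\conv(A)$ by the factor $n$. Polytopes are Jordan measurable, so $|P_n|/n^d\to\vol_d(\conv(A))$. Choose $c$ such that $cA$ contains all lattice points of norm at most $\sum_{a\in A}\|a\|$. Every $x\in P_n$ has the form $\sum_{a\in A}t_aa$ with $t_a\geq0$ and $\sum_a t_a=n$. It differs from $\sum_a\lfloor t_a\rfloor a\in nA$ by an element of $cA$. Thus $nA\subseteq P_n\subseteq(n+c)A$, and the claim follows.
\end{proof}

\begin{cor}\label{cor:volume}
Let $\Gamma=\Z^d$ and $\Lambda=\Z^e$. If $\varphi_A$ and $\varphi_B$ are conjugate, then $d=e$ and $\vol_d(\conv(A))=\vol_d(\conv(B))$.
\end{cor}
\begin{proof}
Lemma~\ref{lem:volume} and \eqref{eq:balls} give $d\leq e$, so $d=e$ by symmetry. Dividing \eqref{eq:balls} by $n^d$ and letting $n\to\infty$ yields $(1-\eps)\vol_d(\conv(A))\leq\vol_d(\conv(B))$. Now let $\eps\to0$ and use symmetry again.
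\end{proof}

\section{Amenability}\label{sec:amenability}

By F{\o}lner's criterion \cite{Fol}, $\Gamma$ is amenable if and only if for every finite $K\subseteq\Gamma$ and every $\delta>0$ some non-empty finite $M\subseteq\Gamma$ satisfies $|MK|\leq(1+\delta)|M|$. It is enough to check this for $K=A$, because $|Mg\setminus M|\leq n\,|MA\setminus M|$ for all $g\in A^n$.

\begin{cor}\label{cor:amenable}
If $\varphi_A$ and $\varphi_B$ are conjugate and $\Gamma$ is amenable, then so is $\Lambda$.
\end{cor}
\begin{proof}
Let $\Phi$ be a conjugacy, and let $r$ be given by Theorem~\ref{thm:size} for $\eps=1/2$. Given $n\in\N$, choose a non-empty finite $M\subseteq\Gamma$ with $|MA^{n+2r}|\leq2|M|$, and put $N:=\Phi(M)B^r$. The set $N$ is finite, and $|M|\leq2|N|$ by \eqref{eq:size}. In particular $N\neq\emptyset$. The other inequality in \eqref{eq:size} gives
\[
|NB^n|=|\Phi(MA^{n+r})|\leq2\,|MA^{n+2r}|\leq4\,|M|\leq8\,|N|.
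\]
Hence one of the sets $N'=NB^j$, $0\leq j<n$, satisfies $|N'B|\leq8^{1/n}|N'|$. As $n$ is arbitrary, $\Lambda$ is amenable.
\end{proof}

\section{The natural extension and north-south dynamics}\label{sec:north_south}

\begin{defn}
An \emph{orbit} of $\varphi_A$ is a sequence $W=(W_n)_{n\in\Z}$ of subsets of $\Gamma$ with $W_{n+1}=W_nA$ for all $n$. The \emph{natural extension} of $\varphi_A$ is the space $X_A\subseteq\PP(\Gamma)^\Z$ of all orbits, together with the shift $(TW)_n:=W_{n+1}$.
\end{defn}

The space $X_A$ is compact, metrizable and totally disconnected, and $T$ is a homeomorphism. Every orbit is an increasing sequence, and a termwise union of orbits is an orbit. We denote the constant orbits with values $\Gamma$ and $\emptyset$ by $W^+$ and $W^-$.

A homeomorphism has \emph{north-south dynamics} if it has two distinct fixed points $x^+$ and $x^-$ such that every other point tends to $x^+$ under forward iteration and to $x^-$ under backward iteration. Let $C$ be a Cantor set and $\Zinfty:=\Z\cup\{\pm\infty\}$. Form $S_\Z(C)$ from $C\times\Zinfty$ by collapsing each of the two sets $C\times\{\pm\infty\}$ to a point. This is again a Cantor set, and $(c,n)\mapsto(c,n+1)$ has north-south dynamics on it. Up to topological conjugacy this system does not depend on $C$, and we call it the \emph{north-south system on the Cantor set}. The name is justified by Levitt's theorem \cite{Lev} that any two homeomorphisms of the Cantor set with north-south dynamics are topologically conjugate.

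We do not need Levitt's theorem, since in our case a conjugacy can be written down directly. The argument is the cross-section argument of \cite[Proposition 6.2]{EM}, shortened by the fact that orbits are increasing.

\begin{prop}\label{prop:model}
If $X_A$ has no isolated points, then $(X_A,T)$ is topologically conjugate to the north-south system on the Cantor set.
\end{prop}
\begin{proof}
Define $\tau:X_A\to\Zinfty$ by $\tau(W):=\sup\{n\in\Z\setsep1_\Gamma\in W_{-n}\}$, where $\sup\emptyset=-\infty$. This map is continuous, because $\tau(W)\geq n$ if and only if $1_\Gamma\in W_{-n}$. It satisfies $\tau(TW)=\tau(W)+1$. Since the sets $A^n$ exhaust $\Gamma$, it takes the value $+\infty$ only at $W^+$ and the value $-\infty$ only at $W^-$.

Thus $X_A\setminus\{W^+,W^-\}$ is the disjoint union of the clopen sets $T^nC=\tau^{-1}(n)$, where $C:=\tau^{-1}(0)$. As $X_A$ has no isolated points, $C$ is non-empty and has no isolated points. Being also compact, metrizable and totally disconnected, $C$ is a Cantor set by Brouwer's theorem.

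The map $S_\Z(C)\to X_A$ given by $(W,n)\mapsto T^nW$ and $(W,\pm\infty)\mapsto W^\pm$ is an equivariant bijection, and it is continuous on $C\times\Z$. If $O$ is an open neighborhood of $W^+$, then $\tau$ is bounded above by an integer on the compact set $X_A\setminus O$, so $T^nC\subseteq O$ for all large $n$. This gives continuity at $+\infty$, and $-\infty$ is treated in the same way. A continuous bijection from a compact space to a Hausdorff space is a homeomorphism.
\end{proof}

\section{Cones and half-spaces in $\Z^d$}\label{sec:Zd}

Now let $\Gamma=\Z^d$. Recall that $jA$ is the $j$-fold sum of $A$, with $0A=\{0\}$. Let $\Ext(A)\subseteq A$ be the set of vertices of the $d$-dimensional polytope $\conv(A)$. For $v\in\Ext(A)$ consider the cone
\[
H_v:=\bigcup_{j\geq0}(jA-jv),
\]
which is the horoball attached to $v$ in \cite[Section 8]{EM}. The union is increasing because $v\in A$, and therefore $H_v+A=H_v+v$. So $(x+nv+H_v)_{n\in\Z}$ is an orbit for every $x\in\Z^d$.

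The next lemma takes the place of the classification of horoballs. Keeping track of the generators that occur infinitely often along a path is a familiar technique for horofunctions of abelian groups, see \cite{Dev} and \cite[Section 3]{BF}.

\begin{lem}\label{lem:cone}
For every orbit $W$ and every $x\in W_0$ there is $v\in\Ext(A)$ with $x+H_v\subseteq W_0$.
\end{lem}
\begin{proof}
It suffices to find $v\in\Ext(A)$ with $x-kv\in W_{-k}$ for all $k\geq0$, since then $x-kv+kA\subseteq W_0$. We use the following observation.
\begin{itemize}
\item[$(*)$] If $x-a_1-\dots-a_n\in W_{-n}$ with $a_i\in A$, and at least $k$ of the $a_i$ are equal to $a$, then $x-ka\in W_{-k}$.
\end{itemize}
To see this, add back the other $n-k$ terms.

For each $k$ we have $x\in W_{-n}+nA$ with $n=k|A|$. By the pigeonhole principle and $(*)$, some $a\in A$ satisfies $x-ka\in W_{-k}$. A single $a$ does so for infinitely many $k$, and hence, by $(*)$, for all $k$.

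The point $a$ is a convex combination of affinely independent vertices of $\conv(A)$. The coefficients are rational, being the unique solution of a rational linear system. Clearing denominators, we get $ma=v_1+\dots+v_m$ with $m\in\N$ and $v_i\in\Ext(A)$. Thus $x-kv_1-\dots-kv_m=x-kma\in W_{-km}$, and $(*)$ gives $x-kv_1\in W_{-k}$ for all $k$.
\end{proof}

\begin{prop}\label{prop:perfect}
If $d\geq2$, then $X_A$ has no isolated points.
\end{prop}
\begin{proof}
Any finitely many conditions of the form $y\in W_n$ or $y\notin W_n$ are decided by $W_{-m}\cap K$, for a suitable $m$ and a suitable finite set $K$. Since $T$ is a homeomorphism, we may take $m=0$. So, given an orbit $W$ and a finite $K\subseteq\Z^d$, it suffices to find two different orbits whose terms at time $0$ agree with $W_0$ on $K$.

For each $x\in W_0\cap K$ choose a vertex $v_x$ as in Lemma~\ref{lem:cone}, and put
\[
U_n:=\bigcup_{x\in W_0\cap K}(x+nv_x+H_{v_x}).
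\]
(The union may be empty.) Then $U$ is an orbit and $W_0\cap K\subseteq U_0\subseteq W_0$, so $U_0$ agrees with $W_0$ on $K$.

Since $d\geq2$, a facet of $\conv(A)$ has two distinct vertices $u$ and $u'$. Hence there is a non-zero linear functional $\ell$ whose maximum $h$ on $A$ is attained at both $u$ and $u'$. Pick $p\in\Z^d$ with $\ell(p)<\ell(x)$ for all $x\in K$, and put
\[
Z_n:=\{y\in\Z^d\setsep\ell(y)\leq\ell(p)+nh\}.
\]
This is an orbit, because $Z_n+A\subseteq Z_{n+1}=Z_n+u$. As $Z_0\cap K=\emptyset$, the orbit $(U_n\cup Z_n)_{n\in\Z}$ also agrees with $W_0$ on $K$ at time $0$. To prove that it differs from $U$, we show that for large $k$ the point
\[
y_k:=p-k(u+u')\in Z_{-2k}
\]
does not belong to $U_{-2k}$.

Fix $x\in W_0\cap K$ and write $v=v_x$. Since $v$ is a vertex, some linear functional $\lambda$ attains its maximum on $A$ only at $v$. Then $\lambda\leq0$ on $H_v$, so $y_k\in x-2kv+H_v$ implies
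\[
\lambda(p-x)+k\,\lambda(2v-u-u')\leq0.
\]
At least one of $u,u'$ differs from $v$, so $\lambda(2v-u-u')>0$, and the inequality fails for all large $k$. There are only finitely many $x\in W_0\cap K$. Therefore $y_k\notin U_{-2k}$ for large $k$.
\end{proof}

Propositions~\ref{prop:model} and~\ref{prop:perfect} together give the theorem of Epperlein and Meyerovitch.

\begin{thm}\label{thm:main}
Let $d\geq2$, and let $A\subseteq\Z^d$ be finite and positively generating, with $0\in A$. Then there is a topological conjugacy between the natural extension of $W\mapsto W+A$ and the north-south system on the Cantor set.
\end{thm}

\begin{rem}
The hypothesis $d\geq2$, which is also made in \cite[Corollary 10.6]{EM}, cannot be dropped. For $A=\{-1,0,1\}\subseteq\Z$, an orbit with $W_0\cap A=\{-1,1\}$ must satisfy $W_{-n}\cap[-n,n]=\emptyset$ and $\pm(n+1)\in W_{-n}$ for all $n\geq0$. This forces $W_{-n}=\{y\in\Z\setsep|y|>n\}$ for all $n\geq 0$, so this orbit is isolated.
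\end{rem}

Proposition~\ref{prop:model} holds for every finitely generated group, whereas the arguments of this section rely on commutativity. We leave the following open.

\begin{quest}
Is $X_A$ free of isolated points whenever $\Gamma$ is not virtually cyclic?
\end{quest}

\end{document}
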